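\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\PG}{\operatorname{PG}(2,q)}
\newcommand{\EG}{\operatorname{EG}(2,q)}
\newcommand{\C}{\mathcal{C}}
\newcommand{\CPG}{\mathcal{C}_{\mathrm{PG}}}
\newcommand{\CEG}{\mathcal{C}_{\mathrm{EG}}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\core}{\operatorname{core}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vH}{\mathbf{H}}
\newcommand{\vomega}{\boldsymbol{\omega}}
\newcommand{\vlambda}{\boldsymbol{\lambda}}
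\newcommand{\defeq}{\triangleq}

\title{Codes from Projective and Euclidean Planes Reach the Shannon Limit,\\
but Not under LP or Iterative Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The low-density parity-check codes of the planes $\PG$ and $\EG$, $q=2^s$, have length about $q^2$, redundancy about $3^s$, and minimum distance about $q$. We prove that under maximum-likelihood (ML) decoding they correct $(1-o(1))3^s$ random erasures, which is optimal, and that on the Gaussian channel their distance from the Shannon limit tends to $0$~dB. We also determine the thresholds of linear programming (LP) and sum-product decoding. Both decoders stop at $q\ln q$ erasures, and on the Gaussian channel both lose $10\log_{10}\bigl(1/(2-\log_2 3)\bigr)\approx 3.82$~dB against ML decoding. One ingredient is a sharp threshold theorem for doubly transitive codes that remains effective however quickly the rate tends to one.
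\end{abstract}

\noindent\textbf{Index terms} --- Codes from projective planes, codes from Euclidean planes, channel capacity, sharp thresholds, maximum-likelihood decoding, linear programming decoding, iterative decoding, pseudo-codewords.

\section{Introduction}

Codes from finite planes perform very well in simulations of iterative decoding \cite{LFKL,KLF}. Smarandache and Vontobel \cite{SV} began a rigorous study of this behavior through the pseudo-codewords that govern LP decoding \cite{FWK,KV}. For the smallest planes they found LP decoding to be close to ML decoding at high signal-to-noise ratio (SNR), and equal to it on the erasure channel. They proposed extending the analysis to longer codes. Two questions underlie that program: how much noise can these codes withstand, and how much of this ability do LP and iterative decoding retain?

We answer both questions, as $q\to\infty$, for the binary erasure channel (BEC) and the binary-input additive white Gaussian noise channel (AWGNC). For the binary symmetric channel (BSC) we find the LP threshold and show that the ML threshold is polynomially larger, but we do not determine the latter. The following table lists the thresholds, each up to a factor $1+o(1)$.
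\begin{center}
\begin{tabular}{l|c|c|c}
 & best possible code & ML decoding & LP decoding\\ \hline
BEC, number of erasures & $q^{\log_2 3}$ & $q^{\log_2 3}$ & $q\ln q$\\
AWGNC, required SNR & $(2-\log_2 3)\ln q$ & $(2-\log_2 3)\ln q$ & $\ln q$\\
BSC, number of bit flips & & at least $q^{1.169}$ & $q$
\end{tabular}
\end{center}
The first column refers to arbitrary codes of the same length and size. In the first two rows, iterative decoding has the same threshold as LP decoding.

The main results are the first two entries of the ML column (Th.~\ref{th:bec} and Cor.~\ref{cor:awgnc}). As far as we know, earlier guarantees for these codes rest on the minimum distance or on the orthogonal checks through a bit. On the BEC such arguments do not reach beyond $q^{1+o(1)}$ erasures. Since the rate tends to one, it is vacuous to say that rate and capacity have the same limit. Following Abbe, Shpilka, and Wigderson \cite{ASW}, we instead compare the tolerated noise with the best possible up to a factor $1+o(1)$.

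Secs.~\ref{sec:codes} and~\ref{sec:closure} fix the setting. Sec.~\ref{sec:doubly} shows that a doubly transitive code of small redundancy recovers almost all erased bits up to capacity. Sec.~\ref{sec:bec} uses the algebra of the plane to recover the remaining ones. Sec.~\ref{sec:enumerator} deduces a bound on the weight enumerator and the ML results for the other channels. Sec.~\ref{sec:lp} treats LP and iterative decoding, and Sec.~\ref{sec:conclusions} lists open problems. The longest proof is in the appendix.

Throughout, \emph{whp} means with probability tending to one as $s\to\infty$. A \emph{random set of density $p$} contains each position independently with probability $p$. We write $E+a$ and $E-a$ for $E\cup\{a\}$ and $E\setminus\{a\}$.

\section{The Codes and the Channels}
\label{sec:codes}

Let $q\defeq 2^s$. The code $\CPG$ has one bit for each point of $\PG$ and one parity check for each line. The code $\CEG$ is defined in the same way from $\EG$, after deleting one point $O$ and the lines through it. Their length $n$, redundancy $r$, and minimum distance are as follows \cite{GM,KLF}.
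\begin{center}
\begin{tabular}{lccc}
 & $n$ & $r$ & minimum distance\\
$\CPG$ & $q^2+q+1$ & $3^s+1$ & $q+2$\\
$\CEG$ & $q^2-1$ & $3^s-1$ & $q+1$
\end{tabular}
\end{center}
In both cases $r/n=(1+o(1))q^{-\kappa}$, where $\kappa\defeq 2-\log_2 3\approx0.415$. The parity-check matrix $\vH$ has size $n\times n$, its rows and columns have weight $q+1$ (PG) or $q$ (EG), and two checks share at most one bit. The code $\CPG$ is doubly transitive: its automorphism group maps any ordered pair of distinct positions to any other.

\begin{Lemma}\label{lem:eg}
A codeword of $\CEG$ becomes a codeword of $\CPG$ if we put its overall parity at $O$ and zeros on the line at infinity.
\end{Lemma}

\begin{proof}
In each parallel class, the $q-1$ lines that miss $O$ have even weight. The remaining line therefore has the parity of the whole word, and the new bit at $O$ makes it even.
\end{proof}

When analyzing these codes we assume, by symmetry, that the zero codeword is sent. A tie counts as a decoding failure. The AWGNC outputs $y_i=(-1)^{x_i}+\sigma z_i$ with independent standard Gaussian $z_i$. Its SNR is $\gamma\defeq 1/(2\sigma^2)$, and its log-likelihood ratios (LLRs) are $\lambda_i=4\gamma y_i$. The Bhattacharyya parameter $B$ equals $e^{-\gamma}$ for the AWGNC and $2\sqrt{p(1-p)}$ for the BSC with crossover probability $p$.

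\section{Closures and Cores}
\label{sec:closure}

In this section and the next, $\C$ is any binary linear code of length $n$ and redundancy $r$, and $\vv_a$ is the column of a parity-check matrix at position $a$.

\begin{Definition}
For a set $E$ of positions, let $\rank(E)$ be the rank of the columns in $E$, and let $\nu(E)\defeq|E|-\rank(E)$. The \emph{closure} $\cl(E)$ is the set of all $a$ such that $\vv_a$ is in the span of the columns in $E$. The \emph{core} of $E$ is
\[
\core(E)\defeq\{a\in E \mid a\in\cl(E-a)\}.
\]
\end{Definition}

There are $2^{\nu(E)}$ codewords supported in $E$, and $\core(E)$ is the union of their supports. If $E$ is the set of erasures, then $\core(E)$ is the set of bits that ML decoding cannot recover.

Suppose that $\C$ is transitive, and let $E_p$ be a random set of density $p$. The EXIT function
\[
h(p)\defeq\Pr[a\in\cl(E_p-a)]
\]
is non-decreasing and does not depend on $a$. By the definition of the core and by differentiation, respectively,
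\begin{equation}\label{eq:exit}
\Ex|\core(E_p)|=np\,h(p),\qquad \frac{d}{dp}\Ex\rank(E_p)=n\bigl(1-h(p)\bigr).
\end{equation}
Moreover, every set $A$ satisfies
\begin{equation}\label{eq:density}
\rank(A)\geq r|A|/n .
\end{equation}
Indeed, the image of a fixed basis of columns under a random automorphism meets $A$ in $r|A|/n$ positions on average.

\section{Doubly Transitive Codes with Small Redundancy}
\label{sec:doubly}

Kudekar et al.\ \cite{KKMPSU} proved that doubly transitive codes with limiting rate in $(0,1)$ achieve the capacity of the BEC under bit-wise decoding. They combine \eqref{eq:exit} with a sharp threshold theorem for symmetric monotone functions. Near $p$, such theorems give a transition window of width $O(p\log(1/p)/\log n)$. For our codes $p=n^{-\Theta(1)}$, so this window is as large as $p$ itself. For Reed--Muller codes of very high rate, capacity results were obtained from generalized Hamming weights \cite{ASW} and from the weight distribution of the dual code \cite{BHSS}. The next lemma needs no such information.

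\begin{Lemma}\label{lem:sharp}
For all $\alpha,\delta\in(0,1)$ there is a number $t_0$ with the following property. If $\C$ is doubly transitive, $t_0/n\leq p_1\leq 1/8$, and $h(p_1)\geq\alpha$, then $h((1+\delta)p_1)>1-\alpha$.
\end{Lemma}

\begin{proof}
See Sec.~\ref{sec:proof:sharp}.
\end{proof}

The idea is the following. By a theorem of Bourgain, a slow transition produces a fixed bounded set of columns that is linearly dependent modulo the span of $E_p$ with constant probability. As more bits are erased, this set is absorbed into the closure, and just before that happens two of its columns are equal and non-zero modulo the span. Double transitivity makes such a coincidence too rare for every fixed pair.

\begin{Theorem}\label{th:doubly}
Consider any sequence of doubly transitive binary linear codes with $r\to\infty$ and $r/n\to0$. For every fixed $\eps\in(0,1)$,
\[
h\bigl((1-\eps)r/n\bigr)\to0
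\qquad\text{and}\qquad
h\bigl((1+\eps)r/n\bigr)\to1 .
\]
\end{Theorem}

\begin{proof}
Suppose that $h((1-\eps)r/n)\geq\alpha>0$ along a subsequence. We may assume that $\alpha<\eps^2$. Lemma~\ref{lem:sharp} with $\delta=\eps$ eventually gives $h(p)>1-\alpha$ for $p=(1-\eps^2)r/n$. Applying \eqref{eq:density} to $\cl(E_p)$, we get the contradiction
\[
(1-\eps^2)r\geq\Ex\rank(E_p)\geq\frac rn\,\Ex|\cl(E_p)|>(1-\alpha)r .
\]
Now suppose that $h((1+\eps)r/n)\leq1-\alpha$ along a subsequence. We may assume that $(1-\alpha)(1+\eps/2)>1$. Lemma~\ref{lem:sharp} eventually gives $h(p)<\alpha$ for $p=(1+\eps/2)r/n$. Then \eqref{eq:exit} yields $\Ex\rank(E_p)\geq np(1-\alpha)>r$, which is impossible.
\end{proof}

\begin{Remark}
Applied to the dual code, the second limit covers low rates. A doubly transitive code of dimension $k\to\infty$ with $k/n\to0$ recovers, on average, all but $o(n)$ bits from a random set of density $(1+\eps)k/n$.
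\end{Remark}

\section{ML Decoding on the BEC}
\label{sec:bec}

Th.~\ref{th:doubly} leaves $o(r)$ bits unrecovered, which may be far more than the minimum distance. Earlier passages from bit error to word error use a faster decay of $h$ \cite{KKMPSU} or large generalized Hamming weights \cite{PSZ}. We show instead that a small core collapses when a few erasures are removed. In Secs.~\ref{sec:poly} and~\ref{sec:few}, positions are the points of $\PG$ and closures refer to $\CPG$.

\subsection{Polynomials in the Dual Code}
\label{sec:poly}

For $0\leq\ell\leq s$, let $V_\ell\subseteq\Fq[x,y,z]$ be the span of the products $\prod_{i<\ell}L_i^{2^i}$, where the $L_i$ are linear forms. This space is invariant under linear changes of coordinates. It has a basis of $3^\ell$ monomials, obtained by choosing each $L_i$ from $\{x,y,z\}$. We use two consequences of the definition.
\begin{itemize}
\item If $f\in V_{s-m}$ and $g\in V_m$, then $fg^{2^{s-m}}\in V_s$.
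\item $V_m$ contains every homogeneous polynomial of degree $2^m-1$ in two linear forms.
\end{itemize}
The following description of the row space is classical.

\begin{Lemma}\label{lem:dual}
If $f\in V_s$ vanishes on $E$, then it vanishes on $\cl(E)$.
\end{Lemma}

\begin{proof}
Since $f$ has degree $q-1$, it defines a function on $\PG$. It suffices to show that this function is an $\Fq$-linear combination of the rows of $\vH$. We have
\[
(\xi x+\eta y+\zeta z)^{q-1}=\sum\xi^{e_1}\eta^{e_2}\zeta^{e_3}\,x^{e_1}y^{e_2}z^{e_3},
\]
where the sum runs over the basis monomials of $V_s$. The coefficients are linearly independent functions of $(\xi,\eta,\zeta)\in\Fq^3$, because all exponents are below $q$. Hence the powers $L^{q-1}$ of non-zero linear forms span $V_s$. Such a power is the all-ones function minus the indicator of a line. Finally, the all-ones function is the sum of all rows, because $q+1$ is odd.
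\end{proof}

\subsection{Points Spanned with Few Additional Points}
\label{sec:few}

The next lemma is the only place where the field structure is used. Its first step multiplies two spaces of functions, as in decoding by error-locating pairs \cite{Pel,SSV}. Its second step counts monomials, as in \cite{NW}.

\begin{Lemma}\label{lem:few}
Let $3\leq m\leq s/3$ and $|X|\leq7^{-m}3^s$. Let $D$ be the set of points $a$ such that $a\in\cl(X\cup S)$ for some set $S$ with $a\notin S$ and $|S|<2^m$. Then $|D|\leq2\cdot8^{-m}n$.
\end{Lemma}

\begin{proof}
We first show that every $f\in V_{s-m}$ that vanishes on $X$ also vanishes on $D$. Let $a$ and $S$ be as in the statement. Some line through $a$ misses $S$; choose a point $P\neq a$ on it. Let $g$ be a product of $2^m-1$ linear forms, each vanishing at $P$ but not at $a$, that include the equations of the lines joining $P$ to the points of $S$. Then $g\in V_m$, so $fg^{2^{s-m}}$ lies in $V_s$ and vanishes on $X\cup S$. By Lemma~\ref{lem:dual} it vanishes at $a$. Since $g(a)\neq0$, we get $f(a)=0$.

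Put $b\defeq s-3m$, and call a line \emph{heavy} if it contains more than $2^b$ points of $D$. Take any point and choose coordinates in which it is $(0:1:0)$. The number of basis monomials of $V_{s-m}$ with degree less than $2^b$ in $y$ is
\[
3^b2^{2m}=(4/27)^m3^s>|X| .
\]
Some non-zero combination $f$ of them therefore vanishes on $X$, and hence on $D$. The polynomial $f(\xi,y,1)$ in $y$ has degree less than $2^b$, and it is the zero polynomial for fewer than $2^{s-m}$ values $\xi\in\Fq$. For all other $\xi$ the line $x=\xi z$ is not heavy. Allowing also for the line $z=0$, at most $2^{s-m}\leq q/8$ heavy lines pass through our point. As the point was arbitrary, there are at most $n/8$ heavy lines in all.

Let $N\defeq|D|$. Summing over all lines $L$ gives
\[
\sum_L|D\cap L|=(q+1)N,\qquad\sum_L|D\cap L|^2=N(N+q).
\]
Suppose that $N>2^{b+1}(q+1)$. Since $n<(q+1)^2$, the lines that are not heavy contribute less than half of the first sum. The Cauchy--Schwarz inequality on the heavy lines then gives
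\[
\frac{(q+1)^2N^2}{4}\leq\frac n8\,N(N+q).
\]
This implies $N<q$, a contradiction. Thus $N\leq2^{b+1}(q+1)\leq2\cdot8^{-m}n$.
\end{proof}

The bound on $|D|/n$ decays like $8^{-m}$, whereas $|X|/r$ may be as large as about $7^{-m}$. This difference drives the next proof.

\subsection{The Threshold}

\begin{Theorem}\label{th:bec}
Fix $\eps\in(0,1)$ and let $\C$ be $\CPG$ or $\CEG$. On a BEC with erasure probability at most $(1-\eps)r/n$, ML decoding recovers the entire codeword whp. If the erasure probability is at least $(1+\eps)r/n$, then every code of length $n$ and size $2^{n-r}$ has average word error probability tending to one.
\end{Theorem}

\begin{proof}
Given the erasure set $E$, there are only $2^{n-|E|}$ possible outputs. Any decoder is therefore correct with probability at most $2^{r-|E|}$, which proves the second statement.

We prove the first statement for $\CPG$. Put
\[
x_m\defeq7^{-m}3^s,\qquad\eps_m\defeq3m2^{-m}.
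\]
Let $4\leq m\leq s/3$, and let $E$ be a random set of density $p\leq\min\{1/2,\,3^s/n\}$. Obtain $E'$ from $E$ by deleting each element independently with probability $\eps_m$. Let $\mathcal A$ be the event $|\core(E)|\leq x_m$. We claim that
\begin{equation}\label{eq:step}
\Pr\bigl[\mathcal A\text{ and }|\core(E')|>x_{m+1}\bigr]\leq42\,(7/8)^m .
\end{equation}

Fix a set $E$ for which $\mathcal A$ holds, and let $a\in\cl(E)\setminus E$. Write $\vv_a$ as a sum of columns in $E$, and let $S$ be the set of positions outside $\core(E)$ that are used. Two such representations differ by a codeword supported in $E$, so $S$ does not depend on the representation. In particular, $a\in\cl(E')$ requires $S\subseteq E'$. If $|S|\geq2^m$, this has probability at most $e^{-3m}\leq8^{-m}$. If $|S|<2^m$, then $a$ is in the set $D$ of Lemma~\ref{lem:few} for $X=\core(E)$. Averaging over $E$, we obtain
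\begin{equation}\label{eq:fresh}
\sum_a\Pr\bigl[\mathcal A,\ a\in\cl(E')\setminus E\bigr]\leq3\cdot8^{-m}n .
\end{equation}
Let $\pi_a$ be the probability that $|\core(E-a)|\leq x_m$ and $a\in\cl(E'-a)$. This event is independent of whether $a$ lies in $E$ or $E'$. Hence the term for $a$ in \eqref{eq:fresh} equals $(1-p)\pi_a$, while $\Pr[\mathcal A,\ a\in\core(E')]\leq p\pi_a$. It follows that
\[
\Ex\bigl[1_{\mathcal A}\,|\core(E')|\bigr]\leq\frac{p}{1-p}\cdot3\cdot8^{-m}n\leq6\cdot8^{-m}3^s ,
\]
and Markov's inequality gives \eqref{eq:step}.

Now fix $m_0\geq4$ so large that $\sum_{m\geq m_0}\eps_m\leq\eps/2$. Start with a random set of density $(1-\eps/2)r/n$. By Th.~\ref{th:doubly} and \eqref{eq:exit}, its core has size at most $x_{m_0}$ whp. Apply the deletion step for $m=m_0,\ldots,\lfloor s/3\rfloor$ in turn. The result is a random set of density at least $(1-\eps)r/n$. By \eqref{eq:step}, except with probability $336(7/8)^{m_0}+o(1)$, its core has size at most
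\[
x_{\lfloor s/3\rfloor+1}\leq(27/7)^{s/3}<q .
\]
A non-empty core contains the support of a non-zero codeword, so this core is empty. The failure probability is monotone in the density and $m_0$ can be arbitrarily large. This proves the statement for $\CPG$.

If an erasure set $E$ supports a non-zero codeword of $\CEG$, then by Lemma~\ref{lem:eg} we have $\core(E)\neq\emptyset$ or $O\in\cl(E-O)$, both with respect to $\CPG$. The ratios $r/n$ of the two codes are asymptotically equal. The first event thus has probability $o(1)$ by what we just proved, and the second by Th.~\ref{th:doubly}.
\end{proof}

On the BEC, ML decoding is Gaussian elimination, so this threshold is attained in polynomial time.

\section{The Weight Enumerator and ML Decoding on Other Channels}
\label{sec:enumerator}

Let $\chi(\theta)\defeq\sum_{\mathbf x\in\C}\theta^{w_{\mathrm H}(\mathbf x)}$ be the codeword weight enumerator, so that $\chi(\theta)=\Ex\,2^{\nu(E_\theta)}$ for $\theta\in[0,1]$. By the union bound, the ML word error probability on a memoryless channel with Bhattacharyya parameter $B$ is at most $\chi(B)-1$.

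The next inequality is due to Samorodnitsky \cite{Sam}. H\k{a}z{\l}a, Samorodnitsky, and Sberlo \cite{HSS} used it to pass from the BEC to other channels, as we do here. We include a short proof.

\begin{Lemma}[\cite{Sam}]\label{lem:sam}
For $p\in[0,1]$ we have $\log_2\chi(2^p-1)\leq\Ex\,\nu(E_p)$.
\end{Lemma}

\begin{proof}
Put $\theta\defeq2^p-1$. We show that $\Ex\,2^{\nu(E_\theta)}\leq2^{\Ex\nu(E_p)}$ for every set function $\nu$ whose increments lie in $[0,1]$, by induction on the number of positions. Let $\mu$ and $\mu+\Delta$ be the means of $\nu(E_p)$ given that the last position is absent and present, respectively. Then $\Delta\in[0,1]$, and by induction the left side is at most $2^\mu(1-\theta+\theta2^\Delta)$. The function $\log_2(1-\theta+\theta2^\Delta)$ is convex in $\Delta$ and equals $p\Delta$ at $\Delta=0$ and $\Delta=1$. The left side is therefore at most $2^{\mu+p\Delta}$, as required.
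\end{proof}

\begin{Theorem}\label{th:enumerator}
Fix $\eps\in(0,1)$ and let $\C$ be $\CPG$ or $\CEG$. For all large $s$ and $0\leq\theta\leq(1-\eps)(\ln2)\,r/n$,
\[
\chi(\theta)-1\leq e^{-\eps q/3}.
\]
\end{Theorem}

\begin{proof}
Put $p\defeq(1-\eps/2)r/n$. The Efron--Stein inequality gives $\Var\nu(E_p)\leq np\leq r$. By Th.~\ref{th:bec}, $\Pr[\nu(E_p)=0]\geq1/2$ for large $s$. Hence $\Ex\,\nu(E_p)\leq\sqrt{2r}=o(q)$. With $\theta_0\defeq2^p-1\geq p\ln2$, Lemma~\ref{lem:sam} gives $\chi(\theta_0)\leq e^{o(q)}$. Since $\theta\leq(1-\eps/2)\theta_0$ and non-zero codewords have weight greater than $q$,
\[
\chi(\theta)-1\leq(1-\eps/2)^q\chi(\theta_0)\leq e^{-\eps q/3}.\qedhere
\]
\end{proof}

The constant $\ln2$ is optimal. Indeed, $\nu(E)\geq|E|-r$ implies $\chi(\theta)\geq2^{-r}(1+\theta)^n$ for every linear code.

\begin{Corollary}\label{cor:awgnc}
Let $\C$ be $\CPG$ or $\CEG$, and consider the AWGNC.
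\begin{enumerate}
\item If $\gamma\geq\ln(n/r)+1/2$, then the ML word error probability is $e^{-\Omega(q)}$.
\item If $\gamma\leq\ln(n/r)-\ln\ln(n/r)$, then every code of length $n$ and size $2^{n-r}$ has average word error probability tending to one.
\end{enumerate}
Both bounds are $(\kappa+o(1))\ln q$, so their ratio tends to $0$~dB.
\end{Corollary}

\begin{proof}
Part~1 follows from Th.~\ref{th:enumerator}, because $e^{-1/2}<\ln2$. For part~2, let $f_0$ and $f_1$ be the two output densities, and put $p\defeq\int\min\{f_0,f_1\}$. The AWGNC can be simulated from the output of a BEC with erasure probability $p$: sample from $\min\{f_0,f_1\}/p$ after an erasure, and from $(f_x-\min\{f_0,f_1\})/(1-p)$ after receiving $x$. The quantity $p$ decreases with $\gamma$ and is asymptotic to $e^{-\gamma}/\sqrt{\pi\gamma}$. Hence $p\geq2r/n$ for large $s$, and the second statement of Th.~\ref{th:bec} applies.
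\end{proof}

\begin{Corollary}\label{cor:bsc}
On the BSC with $np\leq r^2/(10n)$, the ML word error probability of $\CPG$ and $\CEG$ is $e^{-\Omega(q)}$. For large $s$ this includes $np=q^{1.169}$.
\end{Corollary}

\begin{proof}
Here $B\leq(2/\sqrt{10})\,r/n$ and $2/\sqrt{10}<\ln2$. Also, $2\log_23-2>1.169$.
\end{proof}

\section{LP and Iterative Decoding}
\label{sec:lp}

In this section $\C$ is $\CPG$ or $\CEG$ with the square matrix $\vH$, and $c>0$ is fixed. The fundamental cone $\mathcal K(\vH)$ consists of the vectors $\vomega\geq\mathbf0$ such that, on every check, each entry is at most the sum of the others. LP decoding succeeds if and only if $\langle\vomega,\vlambda\rangle>0$ for all non-zero $\vomega\in\mathcal K(\vH)$ \cite{FWK,KV}.

We borrow two observations from \cite{SV}. Summing over the checks through a largest entry gives
\begin{equation}\label{eq:cone}
\|\vomega\|_1\geq q\|\vomega\|_\infty\qquad\text{for all }\vomega\in\mathcal K(\vH).
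\end{equation}
Also, for every set $E$, the vector $\vomega^E$ that equals $1$ on $E$ and $1/(q-1)$ elsewhere is in $\mathcal K(\vH)$. This is a form of the canonical completion of \cite{KV}.

\subsection{The AWGNC}

We use the sum-product algorithm with the flooding schedule. A check sends to each of its bits the message $2\operatorname{artanh}\prod\tanh(m_j/2)$, where the $m_j$ are the messages from its other bits.

\begin{Theorem}\label{th:lp:awgnc}
Let $\gamma=c\ln q$. If $c>1$, then whp LP decoding succeeds and the sum-product algorithm succeeds in one iteration. If $c<1$, then whp LP decoding fails and the sum-product decision is wrong after every iteration.
\end{Theorem}

\begin{proof}
For fixed $t<1$, both $\Pr[y_i<t]$ and $\Ex(t-y_i)_+$ are $q^{-c(1-t)^2+o(1)}$.

\emph{Case $c>1$.} Choose $t\in(0,1)$ with $c(1-t)^2>1$. By Markov's inequality, whp $\sum_i(t-y_i)_+<tq$. Then \eqref{eq:cone} gives, for all non-zero $\vomega\in\mathcal K(\vH)$,
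\[
\langle\vomega,\mathbf y\rangle\geq t\|\vomega\|_1-\|\vomega\|_\infty\sum_i(t-y_i)_+>0 .
\]
For the sum-product algorithm, put $\zeta_i\defeq\min\{1,e^{-\lambda_i}\}$ and $\delta\defeq(c-1)/2$. We have $\Ex\zeta_i\leq\Ex e^{-\lambda_i/2}=q^{-c}$. So whp $\sum_i\zeta_i\leq q^{1-\delta}$, and whp all $|\lambda_i|\leq12\gamma$. The checks through a bit share no other bit. Hence on all but $4q^{1-\delta}$ of them, the $\zeta_j$ of the other bits sum to at most $1/4$. Since $\tanh(\lambda/2)\geq1-2e^{-\lambda}$, each such check sends at least $2\operatorname{artanh}(1/2)>1$ in the first iteration. The remaining messages and the channel LLR are each at least $-12\gamma$. The total at every bit is thus at least $q-o(q)>0$.

\emph{Case $c<1$.} Choose $t,\delta>0$ with $c(1+t)^2<1-\delta$, and let $E\defeq\{i\mid y_i<-t\}$. Whp $|E|\geq q^{1+\delta}$ and $\sum_i|y_i|\leq2n$. Then
\[
\langle\vomega^E,\mathbf y\rangle\leq-tq^{1+\delta}+\frac{2n}{q-1}<0,
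\]
so LP decoding fails. Next, $\Pr[|\lambda_i|\leq1]=q^{-c+o(1)}$. By the Chernoff bound, whp every check contains at least $q^\delta+1$ bits with $|\lambda_i|\leq1$. We claim that all check messages then have magnitude at most $1/(q+1)$. They start at zero. If the claim holds in one iteration, the bits just mentioned send messages of magnitude at most $2$. The next check messages therefore have magnitude at most $2\operatorname{artanh}\bigl((\tanh1)^{q^\delta}\bigr)\leq1/(q+1)$. Thus the total at bit $i$ always differs from $\lambda_i$ by at most $1$, and all bits in $E$ are decided wrongly.
\end{proof}

With Cor.~\ref{cor:awgnc}, the ratio of the LP and ML thresholds tends to $1/\kappa$, which is about $3.82$~dB. The pseudo-weight spectrum gap of \cite{SV} describes a different limit, namely $\gamma\to\infty$ for fixed $q$. A positive gap is therefore compatible with this loss.

\subsection{The BEC}

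A stopping set is a set of positions that meets no check exactly once; see \cite{KVa} for the case of planes. Both LP decoding and iterative decoding fail on the BEC exactly when the erasures contain a non-empty stopping set \cite{DPTRU,FWK}.

\begin{Theorem}\label{th:lp:bec}
Let the erasure probability be $p=c(\ln q)/q$. LP decoding and iterative decoding succeed whp if $c<1$ and fail whp if $c>1$.
\end{Theorem}

\begin{proof}
Each check through a given bit is free of other erasures with probability $q^{-c+o(1)}$, and these events are independent. If $c<1$, then whp every bit lies on such a check, and one iteration suffices.

Let $c>1$ and fix an integer $j$ with $j(c-1)>2$. Call a check \emph{weak} if it contains at most $j$ erasures. Let $R$ be the set of erased bits that lie on a weak check. Suppose that a check $L$ that is not weak contains $j$ bits of $R$. These bits lie on distinct weak checks $L_1,\ldots,L_j$. Each $L_i$ has at least $q-j$ bits that lie on none of the other $j$ checks, and these contain at most $j$ erasures with probability $q^{-c+o(1)}$. By the union bound, such a configuration exists with probability at most
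\[
n\,\bigl((q+1)p\bigr)^j(q+1)^jq^{-cj+o(1)}=q^{2-j(c-1)+o(1)}\to0 .
\]
So whp the erased bits outside $R$ miss every weak check and meet every other check at least twice. They form a stopping set. It is non-empty because a fixed check is whp not weak.
\end{proof}

The block error rates of LP and ML decoding coincide for $\CPG$ when $q\in\{2,4\}$ \cite{SV}. By Ths.~\ref{th:bec} and~\ref{th:lp:bec}, for large $q$ the two thresholds differ by a factor $q^{\log_2(3/2)-o(1)}$.

\subsection{The BSC}

It is shown in \cite{SV} that LP decoding of $\CPG$ corrects all patterns of $q/2$ bit flips and no pattern of more than $q$. For random flips, the upper bound is the truth.

\begin{Theorem}\label{th:lp:bsc}
Let the crossover probability be $c/q$. LP decoding succeeds whp if $c<1$ and fails whp if $c>1$.
\end{Theorem}

\begin{proof}
Let $E$ be the set of flips, so that whp $|E|=(c+o(1))q$. If $c>1$, then $\langle\vomega^E,\vlambda\rangle$ is a positive multiple of $-|E|+(n-|E|)/(q-1)$, which is negative.

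Let $c<1$. Let $t_i$ and $t_i'$ count the checks through $i$ that contain no other flip and exactly one other flip, respectively. By Hoeffding's inequality, whp $t_i=(e^{-c}+o(1))q$ and $t'_i=(ce^{-c}+o(1))q$ for all $i$. Let $\vomega\in\mathcal K(\vH)$ be non-zero. On each check with exactly one flip, take the cone inequality for the flipped bit. Adding these inequalities gives $\sum_{i\in E}t_i\omega_i\leq\sum_{i\notin E}t_i'\omega_i$. Hence $\sum_{i\in E}\omega_i\leq(c+o(1))\sum_{i\notin E}\omega_i$, and so $\langle\vomega,\vlambda\rangle>0$.
\end{proof}

\section{Conclusions}
\label{sec:conclusions}

The codes from $\PG$ and $\EG$ are asymptotically optimal on the BEC and, in the decibel sense, on the AWGNC. Their standard Tanner graphs do not let LP or sum-product decoding exploit this. These statements concern the limit $q\to\infty$ and do not conflict with the good results seen at moderate lengths.

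Two problems remain open. On the BSC, Cor.~\ref{cor:bsc} gives $q^{1.169}$ bit flips, whereas capacity would allow about $3^s/(\kappa s)$. We expect the latter to be the ML threshold but have not proved it. On the AWGNC, we know of no polynomial-time decoder that recovers any part of the $3.82$~dB.

\appendix
\section{Proofs}

\subsection{Three Facts about Random Sets}

Let $\mathcal F$ be a family of subsets of a finite set, and put $\mu_p(\mathcal F)\defeq\Pr[E_p\in\mathcal F]$. If $\mathcal F$ is increasing, the Margulis--Russo formula says that $d\mu_p(\mathcal F)/dp$ is the sum over $i$ of the probability that $i$ is pivotal, meaning that $E_p+i\in\mathcal F$ and $E_p-i\notin\mathcal F$. We also use Harris's inequality, by which increasing events are positively correlated.

\begin{Lemma}[Bourgain \cite{Bou}; see also \cite{KLLM}]\label{lem:bourgain}
For all $\alpha,K>0$ there are $k\in\mathbb N$ and $\beta>0$ with the following property. Let $\mathcal F$ be increasing and $p\leq1/2$. Suppose that $\alpha\leq\mu_p(\mathcal F)\leq1-\alpha$ and $p\,d\mu_p(\mathcal F)/dp\leq K$. Then some set $S$ with $|S|\leq k$ satisfies $\Pr[E_p\cup S\in\mathcal F]\geq\mu_p(\mathcal F)+\beta$.
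\end{Lemma}

\begin{Lemma}[Mossel, Oleszkiewicz, and Sen {\cite[Sec.~1.5]{MOS}}]\label{lem:mos}
Obtain $E'$ from $E_p$ by resampling each position independently with probability $\tau>0$. For any families $\mathcal F_1,\mathcal F_2$ and any $p\in(0,1)$,
\[
\Pr[E_p\in\mathcal F_1,\ E'\in\mathcal F_2]\geq\bigl(\mu_p(\mathcal F_1)\mu_p(\mathcal F_2)\bigr)^{2/\tau}.
\]
\end{Lemma}

The third fact is an isoperimetric inequality of the type found by Margulis \cite{Mar} and sharpened in \cite{Tal,TZ}. We give a proof by the standard interpolation method, since the dependence on the density matters.

\begin{Lemma}\label{lem:margulis}
Let $\mathcal F$ be increasing, and let $\partial\mathcal F$ consist of the sets $N\notin\mathcal F$ such that $N+i\in\mathcal F$ for some $i$. Put $G(u)\defeq\mu_u(\mathcal F)$. For $0<u\leq1/2$,
\[
G(u)^2\bigl(1-G(u)\bigr)^2\leq2u\,\mu_u(\partial\mathcal F)\,G'(u).
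\]
\end{Lemma}

\begin{proof}
Let $f$ be the indicator of $\mathcal F$, and put $f_i(N)\defeq f(N+i)-f(N-i)$. Let $N$ have density $u$, and let $N^\rho$ be obtained from it by resampling each position with probability $1-\rho$. Put $g_i^\rho(N)\defeq\Ex[f_i(N^\rho)\mid N]$. Expanding $f$ in the $u$-biased Fourier basis gives
\[
\Var f=u(1-u)\int_0^1\sum_i\Ex[f_ig_i^\rho]\,d\rho
=u\int_0^1\Ex\sum_{i\notin N}f_i(N)g_i^\rho(N)\,d\rho .
\]
The second equality holds because $f_i$ and $g_i^\rho$ do not depend on position $i$. Given $N$, the positions of $N^\rho$ are independent, and each $i\notin N$ is present with probability $u'\defeq(1-\rho)u$. Bessel's inequality for this product measure yields
\[
u'(1-u')\sum_{i\notin N}g_i^\rho(N)^2\leq\Var\bigl(f(N^\rho)\mid N\bigr)\leq\tfrac14 .
\]
Put $d(N)\defeq\sum_{i\notin N}f_i(N)$. By the Cauchy--Schwarz inequality,
\[
\Var f\leq u\int_0^1\frac{\Ex\sqrt{d(N)}}{\sqrt{2(1-\rho)u}}\,d\rho=\sqrt{2u}\;\Ex\sqrt{d(N)} .
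\]
Finally, $d(N)>0$ exactly on $\partial\mathcal F$, and $\Ex\,d(N)=(1-u)G'(u)$. Hence $(\Ex\sqrt{d(N)})^2\leq\mu_u(\partial\mathcal F)G'(u)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:sharp}}
\label{sec:proof:sharp}

Assume that the conclusion fails, so that $\alpha\leq h\leq1-\alpha$ on $[p_1,(1+\delta)p_1]$. We will bound $np_1$ in terms of $\alpha$ and $\delta$. Take $k$ and $\beta$ from Lemma~\ref{lem:bourgain} with $K\defeq4/\delta$, and put
\[
\beta_1\defeq\frac{\beta}{2^{k+1}},\qquad M\defeq\Bigl\lceil\frac{16}{\beta_1}\Bigr\rceil,\qquad
\tau\defeq\frac{\delta}{4M},\qquad\eta\defeq\Bigl(\frac{\alpha^{k+1}\beta_1}{4}\Bigr)^{4/\tau}.
\]
These numbers depend only on $\alpha$ and $\delta$.

Split $[p_1,(1+\delta)p_1]$ into $M$ equal intervals. On one of them $h$ increases by at most $1/M$. By the mean value theorem, the left half of that interval contains a point $p$ with $h'(p)\leq2/(\delta p_1)$. Put $u_0\defeq\tau p$. Since $p\leq2p_1$, we have
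\begin{equation}\label{eq:choice}
p\,h'(p)\leq K,\qquad h(p+u_0)-h(p)\leq1/M,\qquad u_0\leq1/M .
\end{equation}
From now on $E$ is a random set of density $p$.

\medskip\noindent\emph{Step 1: a fixed set is often dependent modulo $E$.}
Fix a position $a$, and apply Lemma~\ref{lem:bourgain} to the event $a\in\cl(E-a)$ on the other positions. We obtain a set $S$ with $a\notin S$ and $|S|\leq k$ such that
\[
\Pr\bigl[a\in\cl(E\cup S)\setminus\cl(E)\bigr]\geq(1-p)\beta\geq\beta/2 .
\]
On this event, $\vv_a$ plus the sum of some columns in $S$ lies in the span of the columns in $E$. By the pigeonhole principle there is a fixed set $A$, with $a\in A$ and $|A|\leq k+1$, for which the event
\[
\mathcal G\defeq\Bigl\{a\notin\cl(E)\ \text{ and }\ \sum_{b\in A}\vv_b\in\operatorname{span}\{\vv_i\mid i\in E\}\Bigr\}
\]
has probability at least $\beta_1$.

\medskip\noindent\emph{Step 2: further erasures absorb $A$ with intermediate probability.}
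Let $N_u$ be a random set of density $u$, independent of $E$, and put
\[
G_E(u)\defeq\Pr\bigl[A\subseteq\cl(E\cup N_u)\mid E\bigr].
\]
By \eqref{eq:choice},
\[
\Ex\bigl[1_{\mathcal G}\,G_E(u_0)\bigr]\leq\Pr\bigl[a\in\cl(E\cup N_{u_0})\setminus\cl(E)\bigr]
\leq u_0+h(p+u_0)-h(p)\leq\beta_1/8 .
\]
Therefore $\Pr[\mathcal G,\ G_E(u_0)>1/2]\leq\beta_1/4$.

Next, let $\mathcal B$ be the event $G_E(u_0/2)<\eta$, and suppose that $\Pr[\mathcal B]\geq\beta_1/4$. Harris's inequality gives $\Pr[A\subseteq\cl(E)]\geq\alpha^{k+1}$. Obtain $E'$ from $E$ by resampling each position with probability $\tau/2$. The resampled positions that end up in $E'$ form a random set $N$ of density $u_0/2$, which is independent of $E$, and $E'\subseteq E\cup N$. Lemma~\ref{lem:mos} now gives
\[
\eta\leq\Pr\bigl[\mathcal B,\ A\subseteq\cl(E')\bigr]\leq\Ex\bigl[1_{\mathcal B}\,G_E(u_0/2)\bigr]<\eta ,
\]
a contradiction. So $\Pr[\mathcal B]<\beta_1/4$.

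Call $E$ \emph{good} if $\mathcal G$ holds and $\eta\leq G_E(u)\leq1/2$ for all $u\in[u_0/2,u_0]$. Since $G_E$ is non-decreasing, we have shown that $E$ is good with probability at least $\beta_1/2$.

\medskip\noindent\emph{Step 3: two columns of $A$ often coincide.}
Fix a good $E$, and let $\mathcal F_E\defeq\{N\mid A\subseteq\cl(E\cup N)\}$. By Lemma~\ref{lem:margulis},
\[
\sqrt{\mu_u(\partial\mathcal F_E)\,G_E'(u)}\geq\frac{\eta}{2\sqrt{2u_0}}\qquad\text{for }u\in[u_0/2,u_0].
\]
Integrate this, apply the Cauchy--Schwarz inequality, and use $\int G'_E\leq1$. The result is
\begin{equation}\label{eq:lower}
\int_0^{u_0}\mu_u(\partial\mathcal F_E)\,du\geq\frac{u_0\eta^2}{32}.
\end{equation}
Let $N\in\partial\mathcal F_E$ and $Y\defeq E\cup N$. Then $A\not\subseteq\cl(Y)$, but $A\subseteq\cl(Y+i)$ for some $i$. The sum of the columns in $A$ lies in the span of the columns in $Y$, so at least two positions $b,b'\in A$ are outside $\cl(Y)$. Both $\vv_b$ and $\vv_{b'}$ equal $\vv_i$ modulo that span. Hence
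\begin{equation}\label{eq:pair}
b\in\cl(Y+b')\setminus\cl(Y).
\end{equation}

\medskip\noindent\emph{Step 4: double transitivity.}
Remove the conditioning on $E$. The set $Y=E\cup N_u$ is then a random set of density $p+(1-p)u$. For fixed $b\neq b'$, \eqref{eq:pair} implies that $b'$ is pivotal for the event $b\in\cl(Y-b)$. By double transitivity, all $n-1$ positions other than $b$ are pivotal with the same probability. By the Margulis--Russo formula, this probability is $h'(p+(1-p)u)/(n-1)$. Summing over the pairs in $A$ and comparing with \eqref{eq:lower}, we get
\[
\frac{\beta_1}{2}\cdot\frac{u_0\eta^2}{32}
\leq\frac{(k+1)^2}{n-1}\int_0^{u_0}h'\bigl(p+(1-p)u\bigr)\,du
\leq\frac{2(k+1)^2}{n-1}.
\]
Since $u_0\geq\tau p_1$, it follows that
\[
np_1\leq1+\frac{128(k+1)^2}{\tau\beta_1\eta^2}.
\]
Any $t_0$ larger than the right side has the required property. \qed

\begin{thebibliography}{99}\small

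\bibitem{LFKL} R.~Lucas, M.~Fossorier, Y.~Kou, and S.~Lin, ``Iterative decoding of one-step majority logic decodable codes based on belief propagation,'' \emph{IEEE Trans. Commun.}, vol.~48, 2000.

\bibitem{KLF} Y.~Kou, S.~Lin, and M.~Fossorier, ``Low-density parity-check codes based on finite geometries: a rediscovery and new results,'' \emph{IEEE Trans. Inf. Theory}, vol.~47, 2001.

\bibitem{SV} R.~Smarandache and P.~O.~Vontobel, ``Pseudo-codeword analysis of Tanner graphs from projective and Euclidean planes,'' arXiv:cs/0602089, 2006.

\bibitem{FWK} J.~Feldman, M.~J.~Wainwright, and D.~R.~Karger, ``Using linear programming to decode binary linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, 2005.

\bibitem{KV} R.~Koetter and P.~O.~Vontobel, ``Graph covers and iterative decoding of finite-length codes,'' in \emph{Proc. 3rd Int. Symp. Turbo Codes and Related Topics}, 2003.

\bibitem{ASW} E.~Abbe, A.~Shpilka, and A.~Wigderson, ``Reed--Muller codes for random erasures and errors,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, 2015.

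\bibitem{GM} R.~L.~Graham and J.~MacWilliams, ``On the number of information symbols in difference-set cyclic codes,'' \emph{Bell Syst. Tech. J.}, vol.~45, 1966.

\bibitem{KKMPSU} S.~Kudekar, S.~Kumar, M.~Mondelli, H.~D.~Pfister, E.~\c{S}a\c{s}o\u{g}lu, and R.~Urbanke, ``Reed--Muller codes achieve capacity on erasure channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.

\bibitem{BHSS} S.~Bhandari, P.~Harsha, R.~Saptharishi, and S.~Srinivasan, ``Vanishing spaces of random sets and applications to Reed--Muller codes,'' arXiv:2205.10749, 2022.

\bibitem{PSZ} H.~D.~Pfister, O.~Sprumont, and G.~Z\'emor, ``From bit to block: decoding on erasure channels,'' arXiv:2501.05748, 2025.

\bibitem{Pel} R.~Pellikaan, ``On decoding by error location and dependent sets of error positions,'' \emph{Discrete Math.}, vol.~106/107, 1992.

\bibitem{SSV} R.~Saptharishi, A.~Shpilka, and B.~L.~Volk, ``Efficiently decoding Reed--Muller codes from random errors,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, 2017.

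\bibitem{NW} Z.~Nie and A.~Y.~Wang, ``Hilbert functions and the finite degree Zariski closure in finite field combinatorial geometry,'' \emph{J. Combin. Theory Ser. A}, vol.~134, 2015.

\bibitem{Sam} A.~Samorodnitsky, ``An upper bound on $\ell_q$ norms of noisy functions,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020.

\bibitem{HSS} J.~H\k{a}z{\l}a, A.~Samorodnitsky, and O.~Sberlo, ``On codes decoding a constant fraction of errors on the BSC,'' in \emph{Proc. ACM Symp. Theory of Computing}, 2021.

\bibitem{KVa} N.~Kashyap and A.~Vardy, ``Stopping sets in codes from designs,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2003.

\bibitem{DPTRU} C.~Di, D.~Proietti, I.~E.~Telatar, T.~J.~Richardson, and R.~L.~Urbanke, ``Finite-length analysis of low-density parity-check codes on the binary erasure channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, 2002.

\bibitem{Bou} J.~Bourgain, appendix to E.~Friedgut, ``Sharp thresholds of graph properties, and the $k$-SAT problem,'' \emph{J. Amer. Math. Soc.}, vol.~12, 1999.

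\bibitem{KLLM} P.~Keevash, N.~Lifshitz, E.~Long, and D.~Minzer, ``Hypercontractivity for global functions and sharp thresholds,'' \emph{J. Amer. Math. Soc.}, vol.~37, 2024; arXiv:1906.05568.

\bibitem{MOS} E.~Mossel, K.~Oleszkiewicz, and A.~Sen, ``On reverse hypercontractivity,'' \emph{Geom. Funct. Anal.}, vol.~23, 2013; arXiv:1108.1210.

\bibitem{Mar} G.~A.~Margulis, ``Probabilistic characteristics of graphs with large connectivity,'' \emph{Probl. Peredachi Inf.}, vol.~10, 1974.

\bibitem{Tal} M.~Talagrand, ``Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem,'' \emph{Geom. Funct. Anal.}, vol.~3, 1993.

\bibitem{TZ} J.-P.~Tillich and G.~Z\'emor, ``Discrete isoperimetric inequalities and the probability of a decoding error,'' \emph{Combin. Probab. Comput.}, vol.~9, 2000.

\end{thebibliography}
\end{document}
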